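\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\eps{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\title[Warped cones over non-isometric actions]{Warped cones over non-isometric actions: rigidity and its limits}
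\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, for a large class of groups, the warped cone over a free Lipschitz action on a closed manifold determines the action. Any free Lipschitz action of any finitely generated group on a manifold of the same dimension with a quasi-isometric warped cone is bi-Lipschitz conjugate to it, modulo finite normal subgroups. The quasi-isometry is arbitrary, and the actions need not be isometric, minimal, or measure preserving. The class contains groups with infinitely many ends, non-uniform lattices, centreless right-angled Artin groups, and random groups. When the dimensions differ, the second group is an extension of the first by a virtually abelian group whose rank is the difference.

The appendix shows that the conclusion fails for every uniform lattice in a non-compact simple Lie group with trivial centre, and that it can fail for two actions of one group on one simply connected manifold.
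\end{abstract}
\maketitle

\section{Introduction}

The warped cone of Roe \cite{Roe} turns an action $\Gamma\acts Y$ on a compact metric space into a family of metric spaces $\cO_\Gamma Y$. It is natural to ask how much of the action can be read off from the large-scale geometry of this family.

Sawicki \cite[Theorem 4.1]{Saw} proved that two free actions on connected spaces are conjugate, up to a finite normal subgroup, provided that a quasi-isometry of their warped cones \emph{is induced by a single continuous map} of the underlying spaces. For an arbitrary quasi-isometry $\cO_\Gamma M\simeq\cO_\Delta N$, and free isometric actions on manifolds of dimensions $m$ and $n$, he obtained the much weaker conclusion $\Gamma\times\Z^m\simeq\Delta\times\Z^n$ \cite[Theorem 3.1]{Saw}, as did de Laat and Vigolo \cite{dLV}.

Fisher, Nguyen, and van Limbeek \cite[Theorems 1.4 and 1.5]{FNvL} then deduced conjugacy, up to finite covers, from an arbitrary quasi-isometry. They assume that both actions are free, \emph{minimal, and isometric}, and that both groups are finitely presented and virtually have no free abelian factor. For cones regarded as families of levels they also need a finiteness condition on automorphisms. They propose non-isometric actions as a direction for further work. For such actions Vigolo \cite{Vig} computed discrete fundamental groups of warped cones, which carry information about the acting group but do not determine the action.

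\subsection*{Results}
We obtain Sawicki's conclusion for all quasi-isometries and all free Lipschitz actions on manifolds, under a hypothesis on just one of the two groups. For a group $\Gamma$ with a finite classifying space, the hypothesis says that some finite subset of $H^*(\Gamma;\F_2\Gamma)$ has a finite pointwise stabiliser. We call such groups \emph{anchored}. Definition \ref{anchored} covers all finitely generated groups, and by Proposition \ref{examples} the following are anchored:
\begin{itemize}
\item groups with infinitely many ends, in particular non-abelian free groups;
\item non-uniform lattices in simple Lie groups with trivial centre;
\item right-angled Artin groups with trivial centre, and groups acting properly and cocompactly on thick Euclidean buildings;
\item random groups at density less than $1/2$;
\item direct products of the above.
\end{itemize}
An anchored group has a largest finite normal subgroup. Throughout, manifolds carrying actions are closed, connected, and of positive dimension.

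\begin{thmx}\label{main}
Let $\Gamma$ be an anchored group with largest finite normal subgroup $K$, and let $\Delta$ be any finitely generated group. Let $\Gamma\acts M$ and $\Delta\acts N$ be free Lipschitz actions on manifolds of dimensions $m$ and $n$. Assume that $\cO_\Gamma M\simeq\cO_\Delta N$, or only that the levels $(t_iM,d_\Gamma)$ and $(\tau_iN,d_\Delta)$ are uniformly quasi-isometric for some $t_i\to\infty$ and some $\tau_i$. Then:
\begin{enumerate}
\item $m\geq n$, and there is an exact sequence $1\to\Lambda\to\Delta\to\Gamma/K\to1$ in which $\Lambda$ is virtually $\Z^{m-n}$;
\item $\Lambda$ is a quotient of $\pi_1(M/K)$;
\item if $m=n$, the actions $\Delta/\Lambda\acts N/\Lambda$ and $\Gamma/K\acts M/K$ are conjugate by a bi-Lipschitz homeomorphism.
\end{enumerate}
\end{thmx}

For instance, the warped cone over a free smooth action of a non-abelian free group on a simply connected manifold determines the group, the manifold, and the action, among all free Lipschitz actions on manifolds. More generally, we get a classification.

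\begin{corx}\label{classification}
Let $\Gamma\acts M$ and $\Delta\acts N$ be free Lipschitz actions on manifolds, with $\Gamma$ anchored. Assume one of the following: $\dim M\leq\dim N$; $\pi_1(M)$ is finite; $\Delta$ has no infinite virtually abelian normal subgroup; $\Delta$ is anchored. Then $\cO_\Gamma M\simeq\cO_\Delta N$ if and only if the actions are bi-Lipschitz conjugate modulo finite normal subgroups.
\end{corx}

The case $m>n$ does occur. For trivial $\Gamma$ this is due to Kielak and Sawicki \cite[Appendix A]{Saw}. In Example \ref{infinite kernel} the group $\Gamma$ is free and $\Gamma\times\Z^m\not\simeq\Delta\times\Z^n$, so for non-isometric actions the extension cannot be replaced by a product.

In view of \cite{FNvL}, one would like to assume only that neither group has an infinite virtually abelian normal subgroup. That statement is false. Among lattices, our hypothesis is exactly what is needed.

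\begin{thmx}\label{lattices}
Let $\Gamma$ be a lattice in a connected non-compact simple Lie group $G$ with trivial centre. The following are equivalent:
\begin{itemize}
\item $\Gamma$ is non-uniform;
\item whenever free Lipschitz actions $\Gamma\acts M$ and $\Delta\acts N$ on manifolds of equal dimension have quasi-isometric warped cones, they are conjugate modulo finite normal subgroups.
\end{itemize}
For uniform $\Gamma$ there is a counterexample in which both actions are analytic, minimal, and volume preserving, and $\Delta$ is a lattice in $G$ not isomorphic to $\Gamma$.
\end{thmx}

These counterexamples exchange the acting group with the fundamental group of the manifold. Rigidity also fails for a second reason, unrelated to fundamental groups.

\begin{thmx}\label{flip}
There is a torsion-free uniform lattice in $\SL_3(\R)\times\SL_3(\C)$ with two free analytic actions on the simply connected manifold $S^2\times\C P^2\times\SU(3)$ that have quasi-isometric warped cones but are not topologically conjugate.
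\end{thmx}

Theorem \ref{main} does not contain \cite[Theorem 4.1]{Saw}, which allows general compact spaces, nor the results of \cite{FNvL}, which cover isometric actions of uniform lattices.

In the proof we move a compactly supported cohomology class along $N$ and observe it through the quasi-isometry. If the class has a finite stabiliser in $\Gamma$, it cannot drift along the orbits of $\Gamma$. The relation between the stabiliser of a class and the places where it can be supported is Kleiner's idea of a \emph{mobility set}; see Margolis \cite[Section 6]{Mar1}. The use of (co)homology to show that quasi-isometries of bundles preserve fibres goes back to Farb and Mosher \cite{FM} and to Whyte \cite[Theorem 14]{Mos}; compare also \cite[Section 4]{Mar2}. Correcting a quasi-isometry by group elements and passing to a limit is the strategy of \cite{FNvL}, and obtaining a homomorphism from connectedness is that of \cite{Saw}.

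\section{Definitions}\label{definitions}

Acting groups are finitely generated. Each comes with a finite symmetric generating set $S$, the word length $|\cdot|$, and the right-invariant word metric. An action is \emph{Lipschitz} if every element acts by a Lipschitz map. A conjugacy of actions is allowed to involve any isomorphism of the groups.

By a \emph{manifold} we mean a compact connected metric space $(M,d)$ that is locally bi-Lipschitz homeomorphic to open subsets of $\R^m$, where $m\geq1$. A \emph{cell} is an open subset homeomorphic to $\R^m$. By compactness there is $c\geq1$ with two properties: any $x,x'$ are joined by a path of length at most $c\,d(x,x')$, and for $\eps\leq1/c$ every open ball $B(x,\eps)$ lies in a cell of diameter at most $c\eps$. We use the same $c$ for all manifolds at hand.

\begin{defi}[Roe \cite{Roe}]
For $t>0$, the \emph{level} $(tM,d_\Gamma)$ is the set $M$ with the largest metric satisfying $d_\Gamma\leq td$ and $d_\Gamma(x,sx)\leq1$ for $s\in S$. The \emph{warped cone} $\cO_\Gamma M$ is the family of all levels. We write $\cO_\Gamma M\simeq\cO_\Delta N$ if every level of either cone is quasi-isometric to a level of the other, with uniform constants.
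\end{defi}

Equivalently, $d_\Gamma$ is the least cost of a chain of moves $x\mapsto x'$ of cost $td(x,x')$ and moves $x\mapsto sx$ of cost $1$. If the generators are $L$-Lipschitz, then by \cite[Lemma 2.5]{Saw}
\begin{equation}\label{comparison}
d_\Gamma(x,x')\leq\min_{\gamma\in\Gamma}\big(|\gamma|+td(\gamma x,x')\big)\leq L^{d_\Gamma(x,x')}d_\Gamma(x,x').
\end{equation}

Let the action be free and Lipschitz, and let $F\lhd\Gamma$ be finite. After a bi-Lipschitz change, $d$ is $F$-invariant. Then $M/F$ is a manifold with a free Lipschitz action of $\Gamma/F$, and the quotient maps $(tM,d_\Gamma)\to(t(M/F),d_{\Gamma/F})$ are uniform quasi-isometries \cite[Example 4.8]{Saw}.

\subsection*{Conventions}
We work with a sequence $t=t_i\to\infty$ and suppress $i$ from the notation. A number or a group element is \emph{bounded} if its size has a bound independent of $i$ and of the points under consideration. We write $x\approx x'$ if $td(x,x')$ is bounded, and call $x,x'$ \emph{neighbours} if $td(x,x')\leq1$. On $N$ the same notation refers to $\tau=\tau_i$. For a free Lipschitz action we have the following rules.
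\begin{itemize}
\item[(A)] $d_\Gamma(x,x')$ is bounded if and only if $x'\approx\gamma x$ for a bounded $\gamma$. Bounded elements preserve $\approx$.
\item[(B)] If $\gamma x\approx\gamma'x$ with $\gamma,\gamma'$ bounded, then $\gamma=\gamma'$ for large $i$.
\item[(C)] Any $x,x'$ are joined by a chain of neighbours with at most $ctd(x,x')+1$ steps.
\item[(D)] If a map $f$ sends neighbours, and pairs $(x,sx)$ with $s\in S$, to pairs at bounded distance, then $f(x)$ and $f(x')$ are at distance at most $Cd_\Gamma(x,x')+C$ with $C$ bounded.
\end{itemize}
Rule (A) follows from \eqref{comparison}. Rule (B) holds because $\min_xd(\gamma x,\gamma'x)>0$ for $\gamma\neq\gamma'$; how large $i$ must be depends only on the bounds. Rule (C) follows by subdividing a path, and (D) follows from (C) and the description of $d_\Gamma$ by chains.

\subsection*{Anchors}
All cohomology has coefficients in $\F_2$. For an open subset $U$ of a compact space $Z$, the compactly supported cohomology $H_c^*(U)$ is the \v Cech cohomology of $(Z,Z\setminus U)$. Hence a continuous map $h\colon Z\to Z'$ of compact spaces with $h^{-1}(U')\subseteq U$ induces $h^*\colon H^*_c(U')\to H^*_c(U)$. This is functorial, and invariant under homotopies through maps satisfying the same inclusion. For $h=\mathrm{id}$ it is \emph{extension by zero}.

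The Rips complex $P_r=P_r(\Gamma)$ is the space of probability measures on $\Gamma$ whose support has diameter at most $r$. It is a locally finite, finite-dimensional simplicial complex, on which $\Gamma$ acts by $\gamma\cdot p=p\gamma^{-1}$. Put
\[\cH^k(\Gamma)=\varprojlim_r H^k_c(P_r),\]
and write $\alpha_r\in H^k_c(P_r)$ for the components of $\alpha\in\cH^k(\Gamma)$. A quasi-isometry of groups induces proper simplicial maps of Rips complexes. Quasi-isometries at finite distance induce maps that are linearly, hence properly, homotopic in a larger Rips complex. So they induce the same map on $\cH^*$, and this map is an isomorphism.

\begin{defi}\label{anchored}
An \emph{anchor} for $\Gamma$ is a finite tuple $\alpha=(\alpha^1,\dots,\alpha^l)$ with $\alpha^j\in\cH^{k_j}(\Gamma)$, together with a number $r$, such that the tuple $\alpha_r$ has a finite stabiliser. A group is \emph{anchored} if it has an anchor.
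\end{defi}

Increasing $r$ can only shrink the stabiliser, so the property does not depend on~$S$.

\begin{lem}\label{kernel}
An anchored group $\Gamma$ has a largest finite normal subgroup $K$, and $\Gamma/K$ has an anchor with trivial stabiliser.
\end{lem}
\begin{proof}
Let $K$ be the kernel of the action on $\cH^*(\Gamma)$. It is normal and finite. If $\eta$ lies in a finite normal subgroup, then right translation by $\eta$ is at finite distance from the identity, so $\eta\in K$.

Take an anchor whose stabiliser has the least order. This stabiliser is $K$, since any other element could be removed by adding a class and increasing $r$. The projection $\Gamma\to\Gamma/K$ induces an isomorphism on $\cH^*$ and equivariant proper maps $P_r(\Gamma)\to P_r(\Gamma/K)$. So our anchor is pulled back from a tuple whose $r$-th component has trivial stabiliser in $\Gamma/K$.
\end{proof}

\subsection*{Examples}
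Anchors can be found on any contractible model.

\begin{lem}\label{model}
Let a finite index subgroup $\Gamma'\leq\Gamma$ act properly and cocompactly on a contractible locally finite polyhedral complex $E$. There are $r$ and a proper $\Gamma'$-equivariant map $j\colon E\to P_r$ such that every $a\in H^k_c(E)$ equals $j^*\alpha_r$ for some $\alpha\in\cH^k(\Gamma)$. In particular, if finitely many classes in $H^*_c(E)$ have a finite common stabiliser in $\Gamma'$, then $\Gamma$ is anchored.
\end{lem}
\begin{proof}
Take a compactly supported continuous $\psi\geq0$ with $\sum_{\gamma\in\Gamma'}\psi(\gamma z)=1$ for all $z\in E$, and let $j(z)$ give mass $\psi(\gamma z)$ to $\gamma\in\Gamma'$. Extend the orbit map $\gamma\mapsto\gamma^{-1}z_0$ to a quasi-isometry $\Gamma\to E$. As $E$ is uniformly contractible, this extends over skeleta to compatible maps $q_s\colon P_s\to E$, each sending simplices to sets of uniformly bounded diameter. The map $q_rj$ is at finite distance from the identity, hence properly homotopic to it. Put $\alpha_s=q_s^*a$.
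\end{proof}

For the standard theorems on lattices used here and in the appendix, see \cite{Mor}.

\begin{prop}\label{examples}
The following groups are anchored:
\begin{enumerate}
\item groups with infinitely many ends;
\item non-uniform lattices in connected simple Lie groups with trivial centre;
\item right-angled Artin groups with trivial centre, and groups acting properly and cocompactly on thick locally finite Euclidean buildings;
\item one-ended groups that have a finite two-dimensional classifying space and do not split over $\Z$;
\item direct products of two anchored groups.
\end{enumerate}
\end{prop}

Random groups at density less than $1/2$ fall under (4) with overwhelming probability: they are infinite, have aspherical presentations \cite{Oll}, and do not split \cite{DGP}.

\begin{proof}
(1) Take a finite connected set $C$ in the Cayley graph whose complement has infinite components $A_1,\dots,A_4$. The coboundary of the indicator function of $A_j$ defines $\alpha^j\in\cH^1(\Gamma)$. If $\gamma$ fixes $\alpha^j_1$, then $A_j\gamma$ differs by a finite set from $A_j$ or from its complement.

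For all but finitely many $\gamma$ we have $C\gamma\cap C=\emptyset$. Then two of the components, say $A_1$ and $A_2$, miss both $C\gamma$ and $C\gamma^{-1}$. The connected set $A_1\cup A_2\cup C$ misses $C\gamma$, and $C$ misses the component $A_1\gamma$ of $\Gamma\setminus C\gamma$. Hence $A_1\gamma$ is disjoint from $A_1\cup A_2$, and $\gamma$ moves $\alpha^1_1$.

(2) Pass to a torsion-free subgroup of finite index. In rank one it acts cocompactly on the complement $E$ of disjoint open horoballs in the symmetric space. With $d=\dim E$, duality gives $H^{d-1}_c(E)\cong\widetilde H_0(\partial E)$. An element fixing the sum of two horospheres fixes the midpoint of the shortest segment between them. So this class has a finite stabiliser.

In higher rank, by Margulis' arithmeticity theorem, we may assume that the group is arithmetic in an adjoint $\Q$-simple group $\mathbf G$ of $\Q$-rank $q\geq1$. It acts cocompactly on the contractible Borel--Serre manifold $E$, and $H^{\dim E-q}_c(E)$ is equivariantly isomorphic to the top reduced homology of the Tits building of $\mathbf G$ over $\Q$ \cite[Sections 8 and 11]{BS}. An element fixing the class of an apartment permutes its finitely many chambers. Stabilisers of chambers are the minimal parabolic $\Q$-subgroups. Their intersection is a proper normal $\Q$-subgroup, hence trivial, and by Noetherianity finitely many of them already intersect trivially. Take apartments containing the corresponding chambers.

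(3) The indicator of a maximal cell $\sigma$ of $E$ is a cocycle. If $\gamma$ fixes its class, then $\gamma\sigma$ belongs to every locally finite cycle containing $\sigma$, as one sees by pairing.

In a Euclidean building, apartments are such cycles. Given another chamber $\sigma'$, consider the first panel crossed by a minimal gallery from $\sigma$ to $\sigma'$. By thickness it lies in a third chamber, and by convexity an apartment containing that chamber and $\sigma$ misses $\sigma'$. Hence $\gamma\sigma=\sigma$.

In the universal cover of the Salvetti complex, let $\sigma$ be the cube at the identity corresponding to a maximal clique. Its standard flat is a cycle, so $\gamma$ lies in the subgroup generated by the clique. The intersection of these subgroups is the centre.

(4) Let $E$ be the universal cover of the classifying space. We have $H^0_c(E)=H^1_c(E)=0$. So $H^2_c(E)\neq0$: otherwise the finite free $\F_2\Gamma$-complex $C^*_c(E)$, and hence its dual $C_*(E)$, would be contractible. Suppose that $z\neq e$ fixes a non-zero class. The exact sequence
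\[0\to C^*_c(E)\xrightarrow{\ z-1\ }C^*_c(E)\to C^*_c(E/\langle z\rangle)\to0\]
yields a non-zero $a\in H^1_c(E/\langle z\rangle)$. If $a$ vanishes in $H^1(E/\langle z\rangle)=\F_2$, then $E/\langle z\rangle$ has at least two ends. If not, its pullback to $E/\langle z^2\rangle$ is the coboundary of a set of vertices that the deck transformation exchanges with its complement. In both cases $E/\langle z^2\rangle$ has at least two ends. By the annulus theorem \cite{DS}, a one-ended group with such a cyclic subgroup splits over a two-ended subgroup or is virtually a surface group. Being torsion-free, our group would split over $\Z$ in either case.

(5) Use the maximum metric on $\Gamma\times\Gamma'$. Taking marginals gives proper equivariant maps $P_r(\Gamma\times\Gamma')\to P_r(\Gamma)\times P_r(\Gamma')$. Product measures provide sections, so these maps are injective on $H^*_c$. Take non-empty anchors $\alpha,\beta$ with the same $r$ and with all $\alpha^j_r,\beta^l_r$ non-zero. The classes $\alpha^j\times\beta^l$ form an anchor, since over $\F_2$ a non-zero simple tensor determines its factors.
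\end{proof}

\section{Moving a cohomology class through a quasi-isometry}\label{moving}

In this section $\Gamma\acts M$ and $\Delta\acts N$ are free Lipschitz actions of arbitrary groups on manifolds of dimensions $m$ and $n$. We assume that $t_i,\tau_i\to\infty$ and that
\[f\colon(tM,d_\Gamma)\to(\tau N,d_\Delta),\qquad g\colon(\tau N,d_\Delta)\to(tM,d_\Gamma)\]
are uniform quasi-isometries, inverse to each other up to bounded distance. For neighbours $y,y'\in N$, rule (A) gives a bounded $\theta(y,y')\in\Gamma$ with
\begin{equation}\label{theta}
g(y')\approx\theta(y,y')\,g(y).
\end{equation}
The next result controls products of these elements along chains of any length.

\begin{prop}\label{transport}
Fix $y_0\in N$, $r\geq0$, and $\alpha\in\cH^k(\Gamma)$.
\begin{enumerate}
\item There is a finite set $\Phi\subseteq H^k_c(P_r)$, independent of $i$, such that for large $i$ there is a map $\nu\colon N\to\Phi$ with $\nu(y_0)=\alpha_r$ and $\nu(y')=\theta(y,y')\,\nu(y)$ for all neighbours $y,y'$.
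\item If $\Delta$ is trivial and $\alpha_r\neq0$, then $k+m=n$.
\end{enumerate}
\end{prop}

Before the proof we replace $f$ and $g$ by continuous maps. For this we thicken the covering $\Gamma\times M\to M$ of Sawicki and Wu \cite{SW} and put
\[W_r=(P_r\times M)/\Gamma,\qquad\text{where }\gamma(p,x)=(p\gamma^{-1},\gamma x).\]
These spaces are compact, metrisable, and finite-dimensional. They increase with $r$, and $W_0=M$ via $x\mapsto[e,x]$. For each $w=[p,x]\in\bigcup_rW_r$ choose $\gamma\in\supp p$ and set $\bar w=\gamma x$. By the distance between $w$ and $w'$ we mean $d_\Gamma(\bar w,\bar w')$. Let
\[Q_r(R)=\Big\{p\in P_r:\sum_\gamma p(\gamma)|\gamma|<R\Big\}.\]
This is an open set whose elements are supported on words of length less than $R+r$. The \emph{box} $U_r(x,R)$ is the image of $Q_r(R)\times B(x,R/t)$ in $W_r$; it is open. The corresponding objects for $\Delta\acts N$ are denoted $W'_r$, $Q'_r(R)$, and $U'_r(y,R)$.

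\begin{lem}\label{boxes}
Fix $r$ and $R$.
\begin{enumerate}
\item For large $i$ and all $x$, the map $Q_r(R)\times B(x,R/t)\to U_r(x,R)$ is a homeomorphism.
\item The box $U_r(x,R)$ lies within distance $2R+r$ of $x$. Every $w\in W_r$ within distance $R$ of $x$ lies in $U_r(x,RL^R+r+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $(p,x')$ and $\gamma(p,x')$ both lie in the product, then $\gamma$ is bounded and $\gamma x'\approx x'$, so $\gamma=e$ by (B). The quotient map is open, which gives (1).

The first claim of (2) is clear. For the second, write $w=[p,\bar w]$ with $e\in\supp p$. By \eqref{comparison} there is $\gamma$ with $|\gamma|+td(\gamma\bar w,x)\leq RL^R$, and $w=[p\gamma^{-1},\gamma\bar w]$.
\end{proof}

\begin{lem}\label{approximation}
Let $Z$ be a finite-dimensional compact metrisable space and let $A\subseteq Z$ be closed. Let $u=u_i\colon Z\to W_r$ be maps such that $u|_A$ is continuous and every point has a neighbourhood whose image has bounded diameter. Then there is $r'$ such that for large $i$ there is a continuous map $v\colon Z\to W_{r'}$ at bounded distance from $u$ with $v|_A=u|_A$.
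\end{lem}
\begin{proof}
Let $D=\dim Z$. By Ostrand's theorem \cite{Ost}, every open cover of $Z$ has a finite closed refinement that splits into $D+1$ families of disjoint sets. So $Z=Z_0\cup\dots\cup Z_D$, where each $Z_j$ is a finite disjoint union of compact pieces whose images under $u$ have bounded diameter.

Put $A_j=A\cup Z_0\cup\dots\cup Z_{j-1}$. Suppose that $v\colon A_j\to W_{r_j}$ is continuous and at bounded distance from $u$, with $r_j$ bounded. For $j=0$ take $v=u|_A$. Let $C$ be a piece of $Z_j$, and let $x=\overline{u(z)}$ for some $z\in C$. By Lemma \ref{boxes}, $v(C\cap A_j)$ lies in $U_{r_j}(x,R)$ with $R$ bounded, and $v|_{C\cap A_j}$ lifts continuously to $Q_{r_j}(R)\times B(x,R/t)$.

This product lies in $\Sigma\times O$, where $\Sigma$ is the simplex spanned by the words of length at most $R+r_j$ and $O$ is a cell of diameter at most $cR/t$. By Tietze's theorem the lift extends to a map $C\to\Sigma\times O$. Project it to $W_{r_{j+1}}$, where $r_{j+1}=2(R+r_j)$. The image is within bounded distance of $x$. Doing this for every piece extends $v$ to $A_{j+1}$. The number of steps is independent of $i$, so the final bounds are too.
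\end{proof}

A \emph{local class at $x\in M$} is an element of $H^*_c(U_r(x,R))$ with $R$ bounded. We identify it with its extensions by zero to larger boxes of bounded size. For large $i$, define its \emph{integral} $I_x$ by the composition
\[H^{k+m}_c(U_r(x,R))\cong H^{k+m}_c\big(Q_r(R)\times B(x,R/t)\big)\to H^{k+m}_c(P_r\times M)\to H^k_c(P_r).\]
The first arrow is extension by zero. The second is the K\"unneth projection to $H^k_c(P_r)\otimes H^m(M)$, where $H^m(M)=\F_2$. Enlarging $R$ does not change the integral.

\begin{lem}\label{integral}
For fixed $r$ and $R$, the values of $I_x$ lie in a finite set independent of $i$ and $x$. If $x'\approx\gamma x$ with $\gamma$ bounded, then a local class $a$ at $x$ is also a local class at $x'$, and $I_{x'}(a)=\gamma I_x(a)$ for large $i$.
\end{lem}
\begin{proof}
By naturality, $I_x$ factors through $H^k_c(Q_r(R))$. The set $Q_r(R)$ lies in the union of the open stars of the vertices of length less than $R$. This union consists of finitely many open simplices, so its compactly supported cohomology is finite.

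For the second claim, $\gamma$ maps $Q_r(R)\times B(x,R/t)$ into $Q_r(R')\times B(x',R'/t)$ for a bounded $R'$, and it preserves the quotient map. Thus the two classes in $H^{k+m}_c(P_r\times M)$ obtained from $a$ differ by the action of $\gamma$. Finally, $\gamma$ acts trivially on $H^m(M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transport}]
Every point of $W_r$ lies in a box of bounded size. So Lemma \ref{approximation} applies to $w\mapsto f(\bar w)$, and then to $w'\mapsto g(\bar w')$. It gives continuous maps
\[W_r\xrightarrow{\ \hat f\ }W'_{r_1}\xrightarrow{\ \hat g\ }W_{r_2},\qquad r_2\geq r,\]
at bounded distance from these. The composition $\hat g\hat f$ is at bounded distance from the inclusion $\iota\colon W_r\to W_{r_2}$. Apply the lemma once more, to $Z=W_r\times[0,1]$, $A=W_r\times\{0,1\}$, and the map equal to $\iota$ for times less than $1$ and to $\hat g\hat f$ at time $1$. After increasing $r_2$, we get a homotopy from $\iota$ to $\hat g\hat f$ in $W_{r_2}$ that moves points by a bounded distance. The numbers $r_1,r_2$ do not depend on $i$.

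Since $f$ and $g$ are quasi-isometries, Lemma \ref{boxes} shows that preimages of boxes of bounded size under $\hat f$, $\hat g$, and the stages of the homotopy lie in boxes of bounded size. Consequently, $\hat g^*$ takes local classes at $g(y)$ to local classes at $y$, $\hat f^*$ takes local classes at $y$ to local classes at $g(y)$, and
\begin{equation}\label{round trip}
\hat f^*\hat g^*=\iota^*\quad\text{on local classes.}
\end{equation}

Choose $R_0$ such that $\alpha_{r_2}$ is the extension by zero of some $\beta\in H^k_c(Q_{r_2}(R_0))$. Put $x_0=g(y_0)$, and let $o\in H^m_c(B(x_0,R_0/t))$ extend to the generator of $H^m(M)$. Then $a=\beta\times o$ is a local class at $x_0$ in $W_{r_2}$. As $\alpha_{r_2}$ restricts to $\alpha_r$, we have
\begin{equation}\label{start}
I_{x_0}(\iota^*a)=\alpha_r.
\end{equation}

The class $\hat g^*a$ lives in $U'_{r_1}(y_0,R_1)$ for some $R_1$ independent of $i$. Write $Q'=Q'_{r_1}(R_1)$. For each $y\in N$ choose a cell $O_y\supseteq B(y,R_1/\tau)$ of diameter at most $cR_1/\tau$. The only non-zero class $o_y$ in $H^*_c(O_y)$ has degree $n$. By the K\"unneth formula for $Q'\times O_{y_0}$,
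\[\hat g^*a=\beta'\times o_{y_0}\quad\text{for some }\beta'\in H^{k+m-n}_c(Q').\]
We keep $\beta'$ and move the second factor. For every $y\in N$, the product $\beta'\times o_y$ is a local class at $y$, and we define
\[\nu(y)=I_{g(y)}\big(\hat f^*(\beta'\times o_y)\big).\]
The sizes of the boxes involved depend neither on $y$ nor on $i$. So by Lemma \ref{integral} the values of $\nu$ lie in a fixed finite set. By \eqref{round trip} and \eqref{start}, $\nu(y_0)=\alpha_r$.

If $y,y'$ are neighbours, then $O_y\cup O_{y'}$ lies in a cell $O$ of diameter at most $c(cR_1+2)/\tau$. Both $o_y$ and $o_{y'}$ extend to the generator of $H^n_c(O)$. Hence $\beta'\times o_y$ and $\beta'\times o_{y'}$ are the same local class, and so are their pullbacks under $\hat f$. Now \eqref{theta} and Lemma \ref{integral} give $\nu(y')=\theta(y,y')\nu(y)$. This proves (1).

If $\alpha_r\neq0$, then $\beta'\neq0$. If $\Delta$ is trivial, then $Q'$ is a point, so the degree $k+m-n$ of $\beta'$ is zero. This proves (2).
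\end{proof}

\section{Quasi-isometry of cones implies conjugacy of actions}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $\Gamma\acts M$ by $\Gamma/K\acts M/K$. By Lemma \ref{kernel} we may then fix an anchor $(\alpha,r)$ with trivial stabiliser. By \eqref{comparison}, the $d_\Gamma$-distance between two points in different orbits tends to infinity with $t$. So the diameters of the levels tend to infinity, and $\tau_i\to\infty$. Let $f$, $g$, $\theta$ be as in Section \ref{moving}, and fix $y_0\in N$. All statements below are for large $i$.

\smallskip
\emph{Straightening $g$.}
Apply Proposition \ref{transport} to each entry of $\alpha$. We get a tuple-valued map $\nu$ on $N$, with values in a fixed finite set, such that $\nu(y_0)=\alpha_r$ and $\nu(y')=\theta(y,y')\nu(y)$ for neighbours. By (C), $\nu(y)=b(y)\alpha_r$ for some $b(y)\in\Gamma$. Since the stabiliser is trivial, $b(y)$ is unique and bounded, and $b(y')=\theta(y,y')b(y)$. Therefore, for neighbours,
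\[b(y')^{-1}g(y')\approx b(y')^{-1}\theta(y,y')g(y)=b(y)^{-1}g(y).\]
Replace $g(y)$ by $b(y)^{-1}g(y)$, which changes $g$ by a bounded $d_\Gamma$-distance. By (C) we now have
\begin{equation}\label{straight}
y\approx y'\implies g(y)\approx g(y').
\end{equation}

\smallskip
\emph{The homomorphism.}
For a generator $s$ of $\Delta$ and $y\in N$, rule (A) gives a bounded $\varphi(s,y)\in\Gamma$ with $g(sy)\approx\varphi(s,y)g(y)$. By \eqref{straight} and (B), it takes equal values at neighbours, so it does not depend on $y$. After passing to a subsequence it does not depend on $i$ either; call it $\varphi(s)$. For each fixed word $w$ we get $g(wy)\approx\varphi(w)g(y)$. If $w$ is trivial in $\Delta$, then $\varphi(w)=e$ by (B). So $\varphi\colon\Delta\to\Gamma$ is a homomorphism, and
\begin{equation}\label{equivariant}
g(\delta y)\approx\varphi(\delta)g(y)\quad\text{for bounded }\delta\in\Delta.
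\end{equation}
Put $\Lambda=\ker\varphi$.

\smallskip
\emph{Surjectivity.}
We have $gf(x)\approx\eta(x)x$ with $\eta(x)\in\Gamma$ bounded. Let $s\in S\cup\{e\}$ and let $x'$ be a neighbour of $sx$. Then $f(x')\approx\delta f(x)$ for a bounded $\delta$. Applying $g$ and using \eqref{straight}, \eqref{equivariant}, and (B), we get
\[\eta(x')s=\varphi(\delta)\eta(x).\]
The case $s=e$ shows that the coset $\varphi(\Delta)\eta(x)$ does not depend on $x$. The general case shows that it is invariant under right multiplication by $S$. Hence $\varphi$ is onto.

Multiplying $f(x)$ by a bounded $\varphi$-preimage of $\eta(x)^{-1}$, we arrange that $gf(x)\approx x$. By (A) there are bounded $\kappa(x,x'),\zeta(y)\in\Delta$ with
\begin{equation}\label{kappa}
f(x')\approx\kappa(x,x')f(x)\ \text{ whenever }x\approx x',\qquad fg(y)\approx\zeta(y)y.
\end{equation}
They are unique by (B). Applying $g$ shows that they lie in $\Lambda$.

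\smallskip
\emph{The kernel is finitely generated.}
Let $T\subseteq\Lambda$ be a finite symmetric set, independent of $i$, containing all $\zeta(y)$ and all $\kappa(x,x')$ for neighbours $x,x'$. Fix $\lambda\in\Lambda$. Then $g(\lambda y_0)\approx g(y_0)$, so these points are joined by a chain of neighbours of bounded length. Hence $fg(\lambda y_0)\approx\kappa\,fg(y_0)$, where $\kappa$ is a product of boundedly many elements of $T$. By \eqref{kappa} and (B), $\zeta(\lambda y_0)\lambda=\kappa\zeta(y_0)$. So $T$ generates $\Lambda$.

Let $d_\Lambda$ be the warped metric defined by $T$. By \eqref{straight}--\eqref{kappa} and (D), the maps $f$ and $g$ are also uniform quasi-isometries, inverse up to bounded distance, between
\begin{equation}\label{fibres}
(M,td)\quad\text{and}\quad(\tau N,d_\Lambda).
\end{equation}

\smallskip
\emph{The kernel is virtually $\Z^{m-n}$.}
For fixed $\lambda,\lambda'\in\Lambda$ and large $i$ we have $d_\Lambda(\lambda y_0,\lambda'y_0)=|\lambda'\lambda^{-1}|_T$ \cite[Lemma 2.7]{Saw}. Pass to a subsequence along which $g(y_0)$ converges, and let $\xi$ be a bi-Lipschitz chart around the limit. By \eqref{fibres}, the maps
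\[\lambda\mapsto t\big(\xi(g(\lambda y_0))-\xi(g(y_0))\big)\]
subconverge pointwise to a quasi-isometric embedding $\Lambda\to\R^m$. So $\Lambda$ has polynomial growth and is virtually nilpotent \cite{Gro}. A non-abelian simply connected nilpotent Lie group has no quasi-isometric embedding into a Euclidean space \cite{Pau}. Applying this to a Mal'cev completion, we see that $\Lambda$ is virtually $\Z^k$ for some $k\geq0$.

Lemma \ref{model} with $E=\R^k$ gives a non-zero class in $\cH^k(\Lambda)$. Apply Proposition \ref{transport}(2) to \eqref{fibres}, with $\Lambda\acts N$ as the first action and the trivial group acting on $M$ as the second. It gives $k+n=m$, which proves (1).

\smallskip
\emph{The fundamental group.}
Fix $D\geq1$ such that $td(g(y),g(y'))\leq D$ whenever $y,y'$ are neighbours or $y'\in Ty$. Fix a large $i$. By (B), $\kappa(x',x'')\kappa(x,x')=\kappa(x,x'')$ for all triples of diameter at most $cD/t$. Cut a path in $M$ into arcs of diameter at most $cD/t$, and multiply the values of $\kappa$ at their endpoints. The resulting \emph{holonomy} is independent of the subdivision and invariant under homotopy rel endpoints. So it defines a homomorphism $\pi_1(M,g(y_0))\to\Lambda$.

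Let $\lambda\in T$ and take a chain of neighbours $y_0,y_1,\dots,y_l=\lambda y_0$. Join the consecutive points $g(y_0),\dots,g(y_l),g(y_0)$ by paths of length at most $cD/t$. By \eqref{kappa} and (B),
\[\kappa(g(y_j),g(y_{j+1}))=\zeta(y_{j+1})\zeta(y_j)^{-1},\qquad\kappa(g(y_l),g(y_0))=\zeta(y_0)\lambda^{-1}\zeta(y_l)^{-1}.\]
The loop thus has holonomy $\zeta(y_0)\lambda^{-1}\zeta(y_0)^{-1}$. These elements generate $\Lambda$, which proves (2).

\smallskip
\emph{The conjugacy.}
Let $m=n$, so that $\Lambda$ is finite. Then \eqref{fibres} gives uniform quasi-isometries $\bar f,\bar g$ between $(M,td)$ and $(N/\Lambda,\tau d)$, inverse up to bounded distance. Comparing diameters shows that $t/\tau$ and $\tau/t$ are bounded. Hence
\[d(\bar g(y),\bar g(y'))\leq Cd(y,y')+C/t\]
for a constant $C$, and likewise for $\bar f$. By the Arzel\`a--Ascoli argument, a subsequence of these pairs converges uniformly to a pair of mutually inverse Lipschitz maps. By \eqref{equivariant} the limit of $\bar g$ is $\varphi$-equivariant. This proves (3).
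\end{proof}

The proof also describes the quasi-isometries themselves. When $m=n$, each of them is a bounded perturbation of maps that subconverge uniformly to a conjugacy of the quotient actions.

\begin{proof}[Proof of Corollary \ref{classification}]
Suppose that the cones are quasi-isometric. By Theorem \ref{main} it suffices to check that $m=n$, or equivalently that $\Lambda$ is finite. This is immediate under each of the first three assumptions. Under the fourth, apply the theorem with the actions exchanged. Conversely, the levels change only by uniform quasi-isometries when one divides by a finite normal subgroup, changes the generating set, or passes to a bi-Lipschitz equivalent metric.
\end{proof}

\appendix

\section{Where rigidity ends}

Theorems \ref{lattices} and \ref{flip} rely on a version for levels of Roe's comparison between actions and foliations \cite[Lemma 1.12]{Roe}. Let $\Gamma$ act smoothly on a closed Riemannian manifold $M$. Let it also act freely, properly, and cocompactly by isometries on a connected, possibly non-compact, Riemannian manifold $X$. The \emph{suspension} $V=(X\times M)/\Gamma$ is foliated by the images of the sets $X\times\{x\}$; call this foliation $\cF$. Choose continuous norms on $TV$ and $TV/T\cF$, and put
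\[\|v\|_t=|v|+t\,|v\bmod T\cF|.\]
By compactness, other choices change $\|\cdot\|_t$ by a factor bounded independently of~$t$.

\begin{lem}\label{suspension}
For $t\geq1$, the level $(tM,d_\Gamma)$ is uniformly quasi-isometric to $V$ with the length metric of $\|\cdot\|_t$.
\end{lem}
\begin{proof}
Fix $z\in X$ and consider $x\mapsto[z,x]$. Moving along leaves shows that the image is coarsely dense, and that $[z,sx]=[s^{-1}z,x]$ is at bounded distance from $[z,x]$. So (D) gives the upper estimate.

A path of bounded length from $[z,x]$ to $[z,x']$ lifts to a path from $(z,x)$ to some $(\gamma z,\gamma x')$ whose $X$-coordinate stays in a fixed compact set. Hence $\gamma$ is bounded and $x\approx\gamma x'$, so $d_\Gamma(x,x')$ is bounded. Cutting a long path into pieces of unit length and using coarse density gives the lower estimate.
\end{proof}

Levels with $t<1$ are uniformly bounded and play no role.

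\begin{proof}[Proof of Theorem \ref{lattices}]
For non-uniform $\Gamma$, use Proposition \ref{examples} and Corollary \ref{classification}. Let $\Gamma$ be uniform, and view $G$ inside $\GL(\mathfrak g)$ via the adjoint representation.

We first construct $\Delta$, following Borel \cite{Bor}. The Lie algebra $\mathfrak g$ has a rational form $\mathfrak k_\Q\oplus\mathfrak p_\Q$ compatible with a Cartan decomposition. The matrix entries of $\Gamma$ generate a finitely generated field $k$, so $\sqrt p\notin k$ for some prime $p$. Put $F=\Q(\sqrt p)$. The $F$-form $\mathfrak k_F\oplus p^{1/4}\mathfrak p_F$ of $\mathfrak g$ has compact Galois conjugate. Hence the elements of $G$ that are integral with respect to this form make up a uniform lattice. Let $\Delta$ be a torsion-free subgroup of finite index in it.

Suppose that $\delta\in\Delta$ is conjugate in $\GL(\mathfrak g)$ to an element of $\Gamma$. The coefficients of its characteristic polynomial are algebraic integers in $F\cap k=\Q$. So the Galois conjugate of $\delta$, which lies in a compact group, has characteristic polynomial in $\Z[x]$. By Kronecker's theorem it has finite order, and thus $\delta=e$.

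It follows that the actions $\Gamma\acts G/\Delta$ and $\Delta\acts G/\Gamma$ are free. They are analytic and preserve volume. Form the suspension of the first with $X=G$. The map
\[(G\times G/\Delta)/\Gamma\to G/\Gamma\times G/\Delta,\qquad[h,x]\mapsto(h^{-1}\Gamma,h^{-1}x),\]
is a diffeomorphism taking leaves to orbits of the diagonal action of $G$. This foliated manifold is symmetric in $\Gamma$ and $\Delta$. By Lemma \ref{suspension}, $\cO_\Gamma(G/\Delta)\simeq\cO_\Delta(G/\Gamma)$.

The diagonal is a maximal connected subgroup of $G\times G$. By Ratner's theorem \cite{Rat}, each of its orbits is therefore dense or has a lattice as stabiliser. The stabilisers are trivial, so all leaves are dense and both actions are minimal.

By Borel density, neither lattice has a non-trivial finite normal subgroup. It remains to ensure that $\Gamma\not\cong\Delta$. If $G\not\cong\PSL_2(\R)$, then by Mostow rigidity an isomorphism would be a conjugation in $\GL(\mathfrak g)$, which we have excluded. If $G\cong\PSL_2(\R)$, replace $\Delta$ by a finite index subgroup whose Euler characteristic differs from that of $\Gamma$.
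\end{proof}

The construction of $\Delta$ used only that $\Gamma\leq G$ is finitely generated. So every finitely generated linear group in characteristic zero acts freely and analytically on a closed manifold, which gives many actions to which Theorem \ref{main} applies.

\begin{proof}[Proof of Theorem \ref{flip}]
Let $\vartheta=2^{1/8}$, and let $\sigma$ be the automorphism $\vartheta\mapsto-\vartheta$ of $\Q(\vartheta)$. Let $\Gamma$ be a torsion-free subgroup of finite index in
\[\{\gamma\in\SL_3(\Z[\vartheta]):\sigma(\gamma)^T\gamma=1\}.\]
Sending $\vartheta$ to $\vartheta$, $e^{\pi i/4}\vartheta$, and $i\vartheta$ gives injections $\rho_1$, $\rho_2$, $\rho_3$ of $\Gamma$ into $\SL_3(\R)$, $\SL_3(\C)$, and $\SU(3)$. They correspond to the three archimedean places of $\Q(\vartheta^2)$. Since the third group is compact, $(\rho_1,\rho_2)$ embeds $\Gamma$ as a uniform lattice.

Write $h^+=h$ and $h^-=(h^T)^{-1}$, and regard $S^2$ as the space of rays in $\R^3$. For signs $\eps,\eps'$, let $A_{\eps\eps'}$ be the action of $\Gamma$ on $M=S^2\times\C P^2\times\SU(3)$ by $(\rho_1^{\eps},\rho_2^{\eps'},\rho_3)$. It is free because of the last factor. We compare $A_{++}$ with $A_{-+}$.

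\smallskip
\emph{Quasi-isometry.}
Let $X=X_1\times X_2$ be the product of the symmetric spaces of $\SL_3(\R)$ and $\SL_3(\C)$. For either sign, $\SL_3(\R)$ acts transitively on $X_1\times S^2$, and the stabiliser of the base point paired with the ray of $e_1$ is $H=\diag(1,\SO(2))$. So both suspensions are the manifold
\[V=(\SL_3(\R)/H\times Y)/\Gamma,\qquad Y=X_2\times\C P^2\times\SU(3).\]
Write $\mathfrak{sl}_3(\R)=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$, where $\mathfrak n_+$ is spanned by $E_{12},E_{13}$, $\mathfrak n_-$ is spanned by $E_{21},E_{31}$, and $\mathfrak l$ is block diagonal. For the sign $\pm$, the stabiliser of the ray of $e_1$ has Lie algebra $\mathfrak l\oplus\mathfrak n_\pm$. Split tangent vectors of $\SL_3(\R)/H$ invariantly as $v_-+v_0+v_+$. Up to bounded factors, the norms $\|\cdot\|_t$ of the two suspensions are
\[t|v_-|+|v_0|+|v_+|+\|v_Y\|_t\qquad\text{and}\qquad|v_-|+|v_0|+t|v_+|+\|v_Y\|_t,\]
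with the same $\Gamma$-invariant norm $\|v_Y\|_t$ on $Y$.

The matrix $a_t=\diag(t^{2/3},t^{-1/3},t^{-1/3})$ centralises $H$, so $(hH,y)\mapsto(ha_tH,y)$ descends to a diffeomorphism of $V$. On the first factor its differential is $\Ad(a_t^{-1})$, which multiplies $v_-,v_0,v_+$ by $t,1,t^{-1}$. It is therefore an isometry from the first norm to the second. By Lemma \ref{suspension} the warped cones are quasi-isometric.

\smallskip
\emph{Automorphisms.}
Let $\varphi$ be an automorphism of $\Gamma$. By Mostow rigidity it extends to $\SL_3(\R)\times\PSL_3(\C)$, and the extension preserves the factors. Hence there are a sign $\eps$ and $u\in\GL_3(\R)$ with $\varphi(\gamma)u=u\gamma^\eps$ for all $\gamma$. These are linear equations in $u$ over $\Q(\vartheta)$, so they have an invertible solution over that field. We may then apply $\rho_2$ to them. Thus, on the first two factors of $M$, the action $A_{-+}\circ\varphi$ is conjugate to $A_{-+}$ or to $A_{+-}$. On the third factor it is isometric.

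\smallskip
\emph{Non-conjugacy.}
Given a sequence $(\gamma_j)$ in $\Gamma$, call $x,x'\in M$ equivalent if $d(\gamma_jx,\gamma_jx')\to0$. An equivariant homeomorphism preserves this relation. Let $a=\diag(4,\frac12,\frac12)$. By cocompactness we can choose $\gamma_j$ with $(\rho_1(\gamma_j),\rho_2(\gamma_j))=k_j\cdot(a^j,1)$, where the $k_j$ lie in a compact set. The $k_j$ act by uniformly bi-Lipschitz maps, so they do not affect the relation. Equivalent points have the same second and third coordinates. If the first sign is $+$, the open hemisphere around $e_1$ gives a class. If it is $-$, every class is a point or an open meridian. This excludes the first possibility for $A_{-+}\circ\varphi$.

For the second, use $(1,a^j)$ instead. If the second sign is $+$, there is a class homeomorphic to $\C^2$. If it is $-$, every class is a point or a copy of $\C$. So $A_{++}$ is not equivariantly homeomorphic to any $A_{-+}\circ\varphi$.
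\end{proof}

Finally, we make the construction of Kielak and Sawicki equivariant.

\begin{ex}\label{infinite kernel}
Let $\Gamma$ be a free subgroup of rank two in $\SO^0(2,1)\cap\SL_3(\Z)$, and let $\Delta=\Z^3\rtimes\Gamma$. There are free affine actions $\Gamma\acts\T^6$ and $\Delta\acts\T^3$, and $t_i\to\infty$, such that $(t_i\T^6,d_\Gamma)$ and $(t_i^2\T^3,d_\Delta)$ are uniformly quasi-isometric.
\end{ex}

Here $\Gamma\times\Z^6\not\simeq\Delta\times\Z^3$, because the first group has a quadratic Dehn function and the second an exponential one \cite{Bri}.

\begin{proof}
Let $\omega=(\sqrt5-1)/2$, let $F_k$ be the Fibonacci numbers, and let $z\in\Z^3$ act on $\T^3$ by adding $\omega z$. For even $k$ we have $F_{k-1}^2\equiv1\pmod{F_k}$. So the proof of \cite[Lemma A.5]{Saw}, applied in each coordinate, shows that the maps
\[\iota_k\colon(F_k^2\T^3,d_{\Z^3})\to(\T^3\times\T^3,F_kd),\qquad\iota_k(y)=(F_ky,F_{k-1}y),\]
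are uniform quasi-isometries for large even $k$.

Let $s_1,s_2$ be a basis of $\Gamma$. Given $v_1,v_2\in\T^3$ and $u_1,u_2\in\T^3\times\T^3$, let $s_j$ act by $y\mapsto s_jy+v_j$ on $\T^3$, and by $x\mapsto s_jx+u_j$, with diagonal linear part, on $\T^3\times\T^3$. This defines actions of $\Delta$ and $\Gamma$. We show that a Baire generic pair $(v,u)$ works.

Let $v(\gamma)$ be the translation part of $\gamma\neq e$. The matrix $\gamma-1$ has rank two, so $\gamma$ preserves a non-trivial character $\chi$ of $\T^3$. The character $v\mapsto\chi(v(\gamma))$ is non-trivial, because $\Gamma$ is the linear part of a free affine action on $\R^3$ \cite{Dru}. The element $(z,\gamma)$ can have a fixed point only if $\chi(v(\gamma)+\omega z)=0$, which is a closed nowhere dense condition on $v$. So the action of $\Delta$ is generically free. The same argument applies to $\Gamma\acts\T^6$.

Since $\omega$ is irrational, no non-trivial character of $\T^9$ vanishes on the graphs of infinitely many $\iota_k$. Hence these subgroups converge to $\T^9$ in the Hausdorff metric. So, for generic $(v,u)$, there are infinitely many even $k$ with $F_kd(\iota_k(v_j),u_j)<1$ for $j=1,2$. Along these $k$, the map $\iota_k$ commutes with the generators of $\Gamma$ up to bounded error, and therefore so does its coarse inverse. By (D), they are uniform quasi-isometries for $d_\Delta$ and $d_\Gamma$.
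\end{proof}

\end{document}
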